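\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

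\title[Sharp homogenisation rates for kinetic random motions]{Sharp homogenisation rates for\\ kinetic random motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kinetic Brownian motion, isotropic or not, is a unit speed random path on a Riemannian manifold that becomes diffusive as its noise intensity $\sigma$ tends to infinity. We find the exact speed of this homogenisation. On a closed manifold, the Wasserstein distance on path space between the time rescaled motion and its Brownian limit is of order $\sigma^{-2}\log\sigma$. The upper bound holds for differential equations driven by any geometrically ergodic velocity with exponential moments, with no symmetry, smoothness or non-degeneracy assumption on the velocity. It extends the Koml\'os--Major--Tusn\'ady rate to non-commuting vector fields. The proof combines a Fourier argument, which removes the memory of the velocity, with a dyadic coupling under which the errors on L\'evy areas are centred.
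\end{abstract}

\maketitle

\section{Introduction}

Let $\mcM$ be a complete connected Riemannian manifold of dimension $d\geq2$. Anisotropic kinetic Brownian motion is built from the diffusion on the unit sphere of $\bbR^d$ that solves
\begin{equation}\label{eq.sphere}
\dif v_t=\Pi_{v_t^\perp}\circ\dif\mathsf B_t,
\end{equation}
where $\mathsf B$ is a Brownian motion with positive definite diagonal covariance and $\Pi_{v^\perp}$ is the orthogonal projection onto $v^\perp$. For $\sigma>0$, the motion $x^\sigma$ is the Cartan development on $\mcM$, from a fixed frame, of the path $t\mapsto\int_0^tv_{\sigma^2s}\,\dif s$. Perruchaud \cite[Theorem 1.3]{Per} showed, for stochastically complete $\mcM$, that $(x^\sigma_{\sigma^2t})_{t\in[0,1]}$ converges in law as $\sigma\to\infty$. The limit $q$ is the development of a Brownian motion with covariance $\diag(\gamma_1,\dots,\gamma_d)$, where $\gamma_i=2\int_0^\infty\bbE[v^i_0v^i_t]\,\dif t$ at equilibrium. The isotropic case is in \cite{ABT}. These proofs go through tightness and give no rate.

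We measure the distance between two continuous processes $x,y$ by
\[
\mcW_p(x,y):=\inf\Big\|\sup_{0\leq t\leq1}\dist(x_t,y_t)\Big\|_p,
\]
where the infimum is over all couplings. The natural small parameter is $\eps=\sigma^{-2}$, since the path developed by $x^\sigma_{\sigma^2t}$ is $\eps\int_0^{t/\eps^2}v_s\,\dif s$.

\medskip

In flat space, the best possible rate is known. It is $\eps\log(1/\eps)$ for random walks, by Koml\'os, Major and Tusn\'ady \cite{KMT} and Zaitsev \cite{Zai}. Merlev\`ede and Rio \cite{MR} obtained this rate for bounded scalar functionals of geometrically ergodic chains, and Bashtova and Shashkin \cite{BS} for vector valued regenerative processes. These couplings give no information on a curved manifold, because the development of a path also depends on its L\'evy areas.

For equations with non-commuting vector fields, the rates we know of are much weaker. Li \cite{Li} proved a Wasserstein bound $\eps^r$, for all $r<1/4$, on the law at a fixed time, when the velocity is a function of a H\"ormander diffusion on a compact manifold. Friz and Kifer \cite{FK} obtained a pathwise bound $\eps^r$, for some small $r>0$, for a wide class of mixing velocities. For chaotic deterministic velocities, which we do not consider, see \cite{AM,LW} for a scalar slow variable, and \cite{FV,FVW} for the flat case, where the exponent $1/2$ is the current barrier. A spectral form of the homogenisation of kinetic Brownian motion is proved in \cite{RT}. Our first result shows that curvature costs nothing at all.

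\begin{theorem}\label{thm.kinetic}
Let $\mcM$ be closed, or equal to $\bbR^d$, and let $1\leq p<\infty$. For any law of $v_0$, there are constants $0<c<C$ such that, for all large $\sigma$,
\[
c\,\frac{\log\sigma}{\sigma^2}\;\leq\;\mcW_p\big(x^\sigma_{\sigma^2\cdot},\,q\big)\;\leq\;C\,\frac{\log\sigma}{\sigma^2}.
\]
\end{theorem}

The upper bound uses very little about \eqref{eq.sphere}. Let $v$ be an $\bbR^d$-valued process with locally integrable paths, and set
\[
S_t:=\int_0^tv_s\,\dif s,\qquad L_t:=\int_0^t|v_s|\,\dif s,\qquad\bbS_t:=\int_0^tS_s\otimes v_s\,\dif s.
\]
We assume that $v$ is driven by a Markov chain $(w_k)_{k\geq0}$, with kernel $P$ on a measurable space $E$, in the following sense. There is a filtration $(\mcF_k)$ to which $w_k$ and $(S_t)_{t\leq k}$ are adapted, and given $\mcF_k$, the pair $(w_{k+\cdot},S_{k+\cdot}-S_k)$ has a law $\bbP_{w_k}$ that depends only on $w_k$. We also assume that there are an invariant probability $\mu$, a $\mu$-integrable weight $W:E\to[1,\infty)$ and constants $C,\tau,\kappa>0$ such that
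\begin{itemize}
\item[(H1)] $|P^kf(x)-\mu(f)|\leq CW(x)e^{-k/\tau}$ for all measurable $f$ with $|f|\leq W$;
\item[(H2)] $\bbE_x\big[e^{\kappa L_1}W(w_1)\big]\leq CW(x)$;
\item[(H3)] $\bbE_\mu[S_1]=0$.
\end{itemize}
The law $\nu$ of $w_0$ is arbitrary, subject to $\nu(W)<\infty$. Condition (H1) is geometric ergodicity in its usual weighted form \cite[Chapter 16]{MT}, and it implies (H2) if $v$ is bounded. We shall see that the matrices
\[
\beta:=\lim_{k\to\infty}\frac1k\,\bbE_\mu[\bbS_k],\qquad\Gamma:=\beta+\beta^{\mathsf T}
\]
are well defined and that $\Gamma\geq0$. Let $V_0,\dots,V_d$ be smooth vector fields on $\bbR^n$, bounded together with all their derivatives, and let $B$ be a Brownian motion with covariance $\Gamma$. Summing over repeated indices $1\leq i,j\leq d$, consider
\begin{align}
\dot z^\eps_t&=V_0(z^\eps_t)+\eps^{-1}V_i(z^\eps_t)\,v^i_{t/\eps^2},\label{eq.ode}\\
\dif z_t&=V_0(z_t)\,\dif t+V_i(z_t)\circ\dif B^i_t+\tfrac12\beta^{ij}[V_i,V_j](z_t)\,\dif t,\label{eq.sde}
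\end{align}
both started from the same point $z_0$. The bracket term is the familiar area correction, see \cite{KM,DOP}. It vanishes under the reflection symmetry assumed in \cite{Per}.

\begin{theorem}\label{thm.main}
Assume \textup{(H1)--(H3)} and let $1\leq p<\infty$. There is a constant $C$ such that, for all small $\eps$,
\[
\mcW_p(z^\eps,z)\leq C\,\eps\log(1/\eps).
\]
\end{theorem}

Now take $V_0=0$, and let $V_1,\dots,V_d$ be the canonical horizontal vector fields on the orthonormal frame bundle $O\mcM$. Write $q^\eps$ and $q$ for the projections on $\mcM$ of the solutions of \eqref{eq.ode} and \eqref{eq.sde}. Thus $q^\eps$ is the development of $t\mapsto\eps S_{t/\eps^2}$.

\begin{theorem}\label{thm.manifold}
Assume \textup{(H1)--(H3)} and let $1\leq p<\infty$.
\begin{enumerate}
\item[(i)] If $\mcM$ is closed, or equal to $\bbR^d$, then $\mcW_p(q^\eps,q)\leq C\eps\log(1/\eps)$ for all small $\eps$.
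\item[(ii)] For general $\mcM$, the same bound holds with the supremum stopped when one of the two paths leaves a given compact set.
\item[(iii)] If $v$ is bounded and $\Gamma\neq0$, there is $c>0$ such that, for any choice of couplings, $\sup_{t\leq1}\dist(q^\eps_t,q_t)\geq c\,\eps\log(1/\eps)$ with probability tending to $1$ as $\eps\to0$. Here the supremum is taken before the possible explosion of $q$.
\end{enumerate}
\end{theorem}

Our couplings depend on $\eps$ and $p$, unlike the almost sure approximation of \cite{FK}. Condition (H1) is also stronger than the mixing inequality under which convergence without a rate is proved in \cite[Theorem 4.1]{Per}.

\medskip

The proof has two halves. Since an error $\eps\log(1/\eps)$ is allowed, we may observe $S$ only at multiples of a time $m\asymp\log(1/\eps)$, and blur each observation with a Gaussian noise of variance $m$. We show that the blurred sequence is, up to a tiny error in total variation, a local perturbation of a random walk whose independent steps have a smooth, nearly Gaussian density. This replaces regeneration, and it disposes of lattice effects.

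We then turn that walk into a Brownian motion by the dyadic method of \cite{KMT}, one scale at a time. Each scale modifies the L\'evy areas by independent centred amounts, whose total effect on the solution is $O(\eps)$, and there are $O(\log(1/\eps))$ scales. Dyadic couplings were used to handle L\'evy areas in a different problem, the simulation of stochastic differential equations, by Davie \cite{Dav} and by Flint and Lyons \cite{FL}.

\medskip

Section \ref{sec.velocity} contains the analysis of the velocity process. Theorem \ref{thm.main} and the upper bounds of Theorem \ref{thm.manifold} are proved in Section \ref{sec.proof}. Section \ref{sec.further} gives the lower bound and some examples, the first of which is Theorem \ref{thm.kinetic}.

\section{Fourier analysis of the velocity process}\label{sec.velocity}

We write $f\lesssim g$ if $f\leq Cg$ for a constant that may depend on the data and on exponents such as $p,r,\alpha$, but not on $\eps$, $m$, $k$ or $x$. A quantity is \emph{negligible} if it is $\lesssim e^{-cm}$ for some $c>0$ of the same kind. Powers of $m$ are absorbed by decreasing $c$.

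\subsection{Moments and corrector}

\begin{lemma}\label{lem.moments}
Let $r\geq1$, $0<\alpha\leq1$ and $k\geq1$.
\begin{enumerate}
\item[(a)] $\bbE_x[L_k^rW(w_k)]\lesssim k^rW(x)$, $\ \bbE_x[L_k^r]\lesssim k^rW(x)^\alpha$ and $\bbE_x[e^{\kappa L_k}]\leq C^kW(x)$.
\item[(b)] If $|f|\leq W^\alpha$, then $|P^kf-\mu(f)|\lesssim W^\alpha e^{-\alpha k/\tau}$.
\item[(c)] The function $\chi(x):=\sum_{l\geq0}\bbE_x[S_{l+1}-S_l]$ satisfies $|\chi|\lesssim1+\log W$ and $\mu(\chi)=0$, and $\widetilde S_k:=S_k+\chi(w_k)-\chi(w_0)$ is a martingale.
\item[(d)] $\bbE_x\big[\sup_{t\leq k}|S_t|^r+|\widetilde S_k|^r\big]\lesssim k^{r/2}W(x)^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $P^kW\lesssim W$ by (H1). With (H2) and the Markov property, this gives $\bbE_x[(L_{l+1}-L_l)^rW(w_k)]\lesssim W(x)$ for $l<k$. The first bound in (a) follows by convexity, and the second from the first, with exponent $r/\alpha$, by Jensen's inequality. The third is the iteration of (H2). Item (b) is H\"older's inequality for the measure $|P^k(x,\cdot)-\mu|$.

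By (a) and Jensen's inequality, $\bbE_xL_k\lesssim k+\log W(x)$. This bounds the sum of the first $\lceil\tau\log W(x)\rceil$ terms of $\chi(x)$, and the other terms add up to $O(1)$ by (H1) and (H3). The rest of (c) follows from (H3) and the identity $\chi(x)=\bbE_xS_1+P\chi(x)$.

Finally, $\chi(w_l)$ and the unit increments of $L$ and $\widetilde S$ have $r$-th moments $\lesssim W(x)$, uniformly in $l$. Burkholder's inequality gives (d) for $r\geq2$ and $\alpha=1$, and Jensen's inequality gives the other cases.
\end{proof}

We have $\bbE[S_k-S_l+\chi(w_k)\,|\,\mcF_l]=\chi(w_l)$ for $l\leq k$. Splitting $[0,k]$ into unit intervals, we deduce
\begin{equation}\label{eq.beta}
\bbE_\mu\big[\bbS_k+S_k\otimes\chi(w_k)\big]=k\,\bbE_\mu\big[\bbS_1+S_1\otimes\chi(w_1)\big].
\end{equation}
By (d), the limit $\beta$ exists and the right hand side equals $k\beta$. As $\bbS_k+\bbS_k^{\mathsf T}=S_k\otimes S_k$, we also get $\Gamma=\lim k^{-1}\bbE_\mu[S_k\otimes S_k]=\bbE_\mu[\widetilde S_1\otimes\widetilde S_1]$.

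Item (b) will be used as follows. Let $T$ be a functional of $(w,S)$ on $[0,m]$ such that $\bbE_x|T|\lesssim m^rW(x)^\alpha$ for some $r$ and all $\alpha\in(0,1]$. Let $T^{(k)}$ be the same functional of the block $[km,(k+1)m]$. Then, for each $p$ and uniformly in $k\geq1$,
\begin{equation}\label{eq.decor}
\big\|\bbE[T^{(k)}\,|\,\mcF_{(k-1)m}]-\bbE_\mu T\big\|_p\quad\text{is negligible.}
\end{equation}

\subsection{A local limit lemma and a Gaussian coupling}

Let $\Psi$ and $f$ be holomorphic near $0\in\mathbb C^D$ and real on real arguments, with $\Psi(\zeta)=\frac12\zeta\cdot\zeta+O(|\zeta|^3)$ and $f(0)=1$. Fix a small $\varrho>0$, and a smooth radial function $\psi$ equal to $1$ on $\{|t|\leq\varrho\}$ and supported in $\{|t|\leq2\varrho\}$. Define a real Schwartz function $p_m$ on $\bbR^D$ by
\[
\int e^{\I t\cdot s}p_m(s)\,\dif s=\psi(t)\,e^{m\Psi(\I t)}f(\I t).
\]
It has integral $1$ but need not be positive. The next lemma is a version of the saddle point method.

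\begin{lemma}\label{lem.saddle}
If $\varrho$ is small enough, then for all large real $m$ there is a probability density $q_m=\exp(-|s|^2/2m-\Theta_m)$ such that
\begin{enumerate}
\item[(a)] $\int(1+|s|^2)\,|q_m-p_m|\,\dif s$ is negligible;
\item[(b)] $\Theta_m$ is smooth with bounded gradient, and $|\nabla\Theta_m(s)|\lesssim m^{-1}+m^{-2}|s|^2$;
\item[(c)] $m^{-D/2}e^{-3|s|^2/4m}\lesssim q_m(s)\lesssim m^{-D/2}e^{-|s|^2/4m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\varrho$ so small that, for real $\theta,t$ with $|\theta+\I t|\leq3\varrho$, we have $\frac12\leq|f(\theta+\I t)|\leq2$ and
\[
0\leq\Psi(\theta)\leq|\theta|^2,\qquad\nabla^2\Psi(\theta)\geq\tfrac12,\qquad\operatorname{Re}\Psi(\theta+\I t)\leq\Psi(\theta)-\tfrac14|t|^2.
\]
For $|\theta|\leq\varrho/4$, put
\[
p^\theta(s):=(2\pi)^{-D}\int\psi(t)\,e^{m\Psi(\theta+\I t)-(\theta+\I t)\cdot s}f(\theta+\I t)\,\dif t,
\]
so that $p^0=p_m$. By holomorphy, a derivative in $\theta$ is a derivative in $t$. An integration by parts moves it onto $\psi$, whose gradient is supported in $\{|t|\geq\varrho\}$. Integrating along the segment $[0,\theta]$, we obtain
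\begin{equation}\label{eq.shift}
|p^\theta(s)-p_m(s)|+|\nabla p^\theta(s)-\nabla p_m(s)|\lesssim e^{-m\varrho^2/8}\qquad\text{whenever }\theta\cdot s\geq0.
\end{equation}

\emph{The bulk.} Let $\lambda\leq\varrho/16$ be small and $|s|\leq2\lambda m$. Choose $\theta$ with $\nabla\Psi(\theta)=s/m$. Then $\theta=s/m+O(|s|^2/m^2)$, $\theta\cdot s\geq0$, and $I:=e^{m\Psi(\theta)-\theta\cdot s}\geq e^{-8\lambda^2m}$. The integrand in $p^\theta(s)$ equals
\[
I\,\psi(t)\Big(f(\theta)\,e^{-mt\cdot\nabla^2\Psi(\theta)t/2}+O\big((|t|+m|t|^3)\,e^{-m|t|^2/4}\big)\Big).
\]
Hence $p^\theta(s)\asymp Im^{-D/2}$. The function $\nabla p^\theta+\theta p^\theta$ is given by the same integral with an extra factor $-\I t$. The leading term is then odd, so this function is $O(Im^{-D/2-1})$. The error in \eqref{eq.shift} is exponentially smaller than $I$. We conclude that $p_m>0$ on this ball, that $p_m(0)\asymp m^{-D/2}$, and that $\nabla\log p_m(s)=-\theta+O(1/m)$. Thus $\Theta:=-\log p_m-|s|^2/2m$ satisfies
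\[
|\nabla\Theta(s)|\leq C(m^{-1}+m^{-2}|s|^2),\qquad|s|\leq2\lambda m.
\]
Decrease $\lambda$ so that $2C\lambda\leq1/4$.

\emph{The tails.} For $|s|\geq\lambda m$, take $\theta=\lambda s/2|s|$. Then $|p^\theta(s)|\lesssim e^{-\lambda^2m/4}$, so $p_m(s)$ is negligible by \eqref{eq.shift}. Integration by parts also gives $|p_m(s)|\lesssim m^r|s|^{-r}$ for every integer $r$. The geometric mean of the two bounds shows that $\int_{|s|\geq\lambda m}(1+|s|^2)|p_m|$ is negligible.

\emph{Conclusion.} Let $\Pi$ be a smooth $1$-Lipschitz map from $\bbR^D$ to the ball of radius $2\lambda m$, equal to the identity on the ball of radius $\lambda m$. The function $\Theta\circ\Pi$ satisfies (b). Its gradient is at most $C/m+|s|/4m$, so $\exp(-|s|^2/2m-\Theta\circ\Pi)$ satisfies (c). This last function equals $p_m$ for $|s|\leq\lambda m$, and has negligible tails. Its integral is therefore $1$ up to a negligible error, and we let $q_m$ be its normalisation.
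\end{proof}

A bound such as (b) yields a coupling with a Gaussian vector. The argument is the synchronous coupling of Langevin diffusions, used for the $L^\infty$ transport distance in \cite{KMP}.

\begin{lemma}\label{lem.langevin}
Let $U$ have a density proportional to $\exp(-|u|^2/2a-\Theta(u))$, where $a>0$ and $\Theta$ is smooth with bounded gradient. Then $U$ can be coupled with $G\sim\mathcal N(0,a\,\Id)$ so that $\bbE e^{c|U-G|}\leq\bbE e^{ca|\nabla\Theta(U)|}$ for all $c\geq0$.
\end{lemma}

\begin{proof}
The law of $U$ is invariant for $\dif U_t=-(U_t+a\nabla\Theta(U_t))\,\dif t+\sqrt{2a}\,\dif B_t$, where $B$ is a standard Brownian motion. For a stationary solution indexed by $\bbR$,
\[
U_0=G-a\int_{-\infty}^0e^t\,\nabla\Theta(U_t)\,\dif t,\qquad G:=\sqrt{2a}\int_{-\infty}^0e^t\,\dif B_t.
\]
Apply Jensen's inequality to the probability measure $e^t\dif t$ on $(-\infty,0]$.
\end{proof}

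\begin{corollary}\label{cor.coupling}
There are $c_0,C>0$ such that the following holds for all large $m$. Let $\xi,\xi'$ be independent with density $q_m$, and set $s=\xi+\xi'$ and $U=(\xi-\xi')/2$.
\begin{enumerate}
\item[(a)] One can couple $\xi$ with $G\sim\mathcal N(0,m\,\Id)$ so that $\bbE e^{c_0|\xi-G|}\leq C$.
\item[(b)] One can couple $(s,U)$ with $G\sim\mathcal N(0,\frac m2\Id)$ so that $G$ is independent of $s$ and
\[
\bbE\big[\exp\big(c_0|U-G|-C|s|^2/m\big)\,\big|\,s\big]\leq C.
\]
In particular, $\|U-G\|_r\lesssim1$ for every $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (a) is immediate from Lemmas \ref{lem.saddle} and \ref{lem.langevin}. Given $s$, the density of $U$ is proportional to $q_m(s/2+u)\,q_m(s/2-u)$. It has the form required in Lemma \ref{lem.langevin}, with $a=m/2$ and $\Theta(u)=\Theta_m(s/2+u)+\Theta_m(s/2-u)$. By Lemma \ref{lem.saddle}, $a|\nabla\Theta(u)|\lesssim1+(|s|^2+|u|^2)/m$, and the conditional density is $\lesssim m^{-D/2}e^{3|s|^2/8m}e^{-|u|^2/2m}$. This gives the estimate for each $s$, if $c_0$ is small. Optimal couplings for the continuous cost $e^{c_0|u-g|}$ can be chosen measurably in $s$ \cite[Corollary 5.22]{Vil}.
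\end{proof}

\subsection{Removing the memory}\label{sub.memory}

In this subsection we assume that $\Gamma=\Id$. Consider the operators $P_\zeta f(x):=\bbE_x[e^{\zeta\cdot S_1}f(w_1)]$ on the Banach space of measurable functions with finite norm $\sup|f|/W$. By (H2), they depend holomorphically on $\zeta\in\mathbb C^d$ for $|\zeta|<\kappa$. By (H1), the operator $P_0$ has a simple eigenvalue $1$ and a spectral gap. Analytic perturbation theory (see \cite{HH}) provides, for small $\zeta$, a number $\Lambda(\zeta)$, a function $r_\zeta$ and a linear form $\ell_\zeta$, all holomorphic in $\zeta$ and real for real $\zeta$, such that
\begin{equation}\label{eq.spectral}
\big\|P_\zeta^m-e^{m\Lambda(\zeta)}\,r_\zeta\otimes\ell_\zeta\big\|\lesssim e^{-cm},\qquad\ell_\zeta(r_\zeta)=\mu(r_\zeta)=1,
\end{equation}
and $\Lambda(0)=0$, $r_0=1$, $\ell_0=\mu$. Differentiating $\bbE_\mu e^{\zeta\cdot S_m}=e^{m\Lambda(\zeta)}\ell_\zeta(1)+O(e^{-cm})$ twice at $0$ shows that $\Lambda(\zeta)=\frac12\zeta\cdot\zeta+O(|\zeta|^3)$.

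We apply Lemma \ref{lem.saddle} three times, with a common $\varrho$ such that \eqref{eq.spectral} holds for $|\zeta|\leq4\varrho$.
\begin{itemize}
\item From now on, $q_m$ is the density on $\bbR^d$ given by $\Psi=\Lambda$ and $f=1$.
\item The pairs $(\xi^-_k,\xi^+_k)$, $k\geq1$, have the density on $\bbR^{2d}$ given by the parameter $m/2$, with $\Psi(\zeta,\zeta')=\Lambda(\zeta)+\Lambda(\zeta')$ and $f(\zeta,\zeta')=\ell_\zeta(r_{\zeta'})$. We set $\xi_k:=\xi_k^-+\xi_k^+$.
\item The vector $\xi_0^+$ has the density given by the parameter $m/2$, with $\Psi=\Lambda$ and $f(\zeta)=\nu(r_\zeta)$.
\end{itemize}
These variables are taken independent, and independent of $(w,S)$. So is a further sequence $(g_k)_{k\geq0}$ of independent standard Gaussian vectors.

By Cauchy--Schwarz and Plancherel, the $L^1$ norm of a function on $\bbR^D$ is controlled by the Sobolev norm $H^D$ of its Fourier transform. In particular, a change of cutoff has a negligible effect on $p_m$. Together with Lemma \ref{lem.saddle}(a) and $\ell_\zeta(r_\zeta)=1$, this shows that
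\begin{equation}\label{eq.tv}
\|q_m*q_m-q_{2m}\|_{L^1}\quad\text{and}\quad\|\mathcal L(\xi_1)-q_m\|_{\mathrm{TV}}\quad\text{are negligible.}
\end{equation}
Lemma \ref{lem.saddle}(a) also shows that $q_m$ has mean $0$ and covariance $m\,\Id$, up to negligible errors. The means of $\xi_1^\pm$ are negligible too, because the two normalisations in \eqref{eq.spectral} force the gradient of $\ell_\zeta(r_{\zeta'})$ to vanish at the origin.

\begin{proposition}\label{prop.memory}
Set $Y_k:=S_{km}+\sqrt m\,g_k$. Set $Y'_0:=\sqrt m\,g_0$ and, for $k\geq1$,
\[
Y'_k:=\xi_0^++\sum_{0<l<k}\xi_l+\xi_k^-+\sqrt m\,g_k.
\]
For all large integers $m$ and all $N\geq1$, the laws of $(Y_k)_{k\leq N}$ and $(Y'_k)_{k\leq N}$ are at total variation distance $\lesssim Ne^{-cm}$.
\end{proposition}

\begin{proof}
\emph{Interpolation.} For $x\in E$, let $p^x$ be the function with Fourier transform $\psi(t)e^{m\Lambda(\I t)/2}r_{\I t}(x)$. It has integral $1$, and $L^1$ norm $\lesssim m^dW(x)$. For $0\leq k\leq N$, define a signed measure $Q_k$ by
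\[
Q_k(F):=\bbE\int p^{w_{km}}(s)\,F\Big(Y_0,\dots,Y_k,\Big(S_{km}+s+\sum_{k<l<i}\xi_l+\xi_i^-+\sqrt m\,g_i\Big)_{k<i\leq N}\Big)\,\dif s.
\]
Then $Q_N$ is the law of $Y$. By the definition of $\xi_0^+$, the measure $Q_0$ is at negligible distance from the law of $Y'$. It remains to show that $\|Q_{k+1}-Q_k\|_{\mathrm{TV}}$ is negligible, uniformly in $k$.

Condition on $\mcF_{km}$ and $g_0,\dots,g_k$, and write $x=w_{km}$. The remaining coordinates are produced by one and the same Markov kernel from a pair with a signed distribution. For $Q_{k+1}$ and $Q_k$, this pair is respectively
\[
(S_m+\sqrt m\,g,\ S_m+s)\qquad\text{and}\qquad(s+\xi_1^-+\sqrt m\,g,\ s+\xi_1).
\]
Here $g$ is standard Gaussian. In the first pair, $(S_m,w_m)$ is taken under $\bbP_x$ and $s$ has the weight $p^{w_m}$. In the second, $s$ has the weight $p^x$. Since $\sup_k\bbE W(w_k)<\infty$, it suffices to prove that these two distributions are at distance $\lesssim W(x)e^{-cm}$. At such a cost, we may replace the density of $(\xi_1^-,\xi_1^+)$ by its signed version from Lemma \ref{lem.saddle}.

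\smallskip

\emph{Fourier transforms.} At the frequency $(u,t')$, and with $t:=u+t'$, the two transforms are
\begin{align*}
F_1&=e^{-m|u|^2/2}\,e^{m\Lambda(\I t')/2}\,\psi(t')\,\big(P^m_{\I t}r_{\I t'}\big)(x),\\
F_0&=e^{-m|u|^2/2}\,e^{m\Lambda(\I t')/2}\,\psi(t)\,\psi(t,t')\,e^{m\Lambda(\I t)}\,r_{\I t}(x)\,\ell_{\I t}(r_{\I t'}).
\end{align*}
On the region $|u|,|t'|<\varrho/3$, all cutoffs equal $1$. By \eqref{eq.spectral} and Cauchy's estimates, $F_1-F_0$ and its derivatives of order at most $2d$ are $\lesssim W(x)e^{-cm}$ there.

Outside this region we treat $F_0$ and $F_1$ separately. For all real $t$, the derivatives of order $r$ of $t\mapsto P^m_{\I t}$ have norm $\lesssim m^r$, by Lemma \ref{lem.moments}(a). So $F_0$, $F_1$ and their derivatives of order at most $2d$ are bounded by
\[
Cm^C\,W(x)\,(1+|u|)^{2d}\,e^{-m|u|^2/2-m|t'|^2/8}\,\Ind_{|t'|\leq2\varrho}.
\]
Outside the region, this function has $L^2$ norm $\lesssim W(x)e^{-cm}$. Hence $\|F_1-F_0\|_{H^{2d}}\lesssim W(x)e^{-cm}$, which completes the proof.
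\end{proof}

\section{Proof of the main result}\label{sec.proof}

We may assume $p\geq2$. For a large constant $K$, set
\[
m:=\lceil K\log(1/\eps)\rceil,\qquad h:=\eps^2m,\qquad\delta:=\eps m,
\]
and let $N=2^J$ be the power of two such that $1\leq Nh<2$. Our aim is the bound $\mcW_p(z^\eps,z)\lesssim\delta$. Note that $h^{1/2}\leq\delta\leq1$ and $J\lesssim m$ for small $\eps$. Finitely many negligible quantities occur below, and their rates $c$ do not depend on $K$. We choose $K$ so that all of them are $\lesssim\eps^{10p}$.

\medskip

\textbf{Notations.} For a vector $a$ and a matrix $T$, write $V(z)a:=a^iV_i(z)$ and $V^2(z)T:=T^{ij}\,DV_j(z)V_i(z)$. With $V_*:=V_0+V^2\beta$, the It\^o form of \eqref{eq.sde} is
\begin{equation}\label{eq.ito}
\dif z_t=V(z_t)\,\dif B_t+V_*(z_t)\,\dif t.
\end{equation}
The \emph{Euler scheme} driven by vectors $(M_k)$ is defined by $y_0=z_0$ and
\[
y_{k+1}=y_k+V(y_k)M_k+hV_*(y_k).
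\]
For sequences indexed by $0\leq k\leq N$, the distance $\mcW_p$ refers to the maximum over $k$.

Every such sequence met below has increments $\lesssim h^{1/2}$ in $L^{2p}$, so its maximal distance to $z_0$ is $\lesssim1/\eps$ in $L^{2p}$. By H\"older's inequality, an event of probability $\lesssim Ne^{-cm}$, or a total variation error of that size, therefore contributes $O(\eps)$ to $\mcW_p$.

\subsection{Reduction to an Euler scheme}

The following lemma is a discrete form of the corrector method.

\begin{lemma}\label{lem.euler}
Let $(\mcG_k)$ be a filtration and $\vartheta$ a deterministic matrix with $|\vartheta|\lesssim1$. Suppose that
\begin{gather*}
z_{k+1}=z_k+V(z_k)\Delta_k+V^2(z_k)\bbD_k+h(V_*-V^2\vartheta)(z_k)+R_k,\\
\Delta_k=M_k+\eta_{k+1}-\eta_k,
\end{gather*}
where $z_k,\eta_k$ are $\mcG_k$-measurable and $M_k,\bbD_k$ are $\mcG_{k+1}$-measurable. Put $T_k:=\bbD_k-\Delta_k\otimes\eta_{k+1}$, and assume the following.
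\begin{itemize}
\item[(E1)] $\|M_k\|_{4p}+\|\eta_k\|_{4p}+\|R_0\|_{4p}\lesssim h^{1/2}$, $\ \|\bbD_k\|_{4p}\lesssim\delta h^{1/2}$ and $\|\max_k|\eta_k|\|_p\lesssim\delta$.
\item[(E2)] For $k\geq1$, $\ \|R_k\|_{4p}+\|\bbE[M_k|\mcG_k]\|_p+\|\bbE[T_k|\mcG_{k-1}]-h\vartheta\|_p\lesssim\delta h$.
\item[(E3)] For $k\geq1$, $\ \bbE[|M_k|^p|\mcG_{k-1}]\leq Ch^{p/2}+\pi_k$, where $\pi_k\geq0$ and $\bbE\pi_k\lesssim h^p$.
\end{itemize}
Then the Euler scheme $y$ driven by $(M_k)$ satisfies $\|\max_{k\leq N}|z_k-y_k|\|_p\lesssim\delta$.
\end{lemma}

\begin{proof}
Set $x_k:=z_k-V(z_k)\eta_k$ and $e_k:=x_k-y_k$. By (E1), it suffices to bound $\max_k|e_k|$. The increments of $x$, $y$ and $z$ are $\lesssim h^{1/2}$ in $L^{4p}$, and so are $e_0$ and $e_1$. For $k\geq1$, Taylor's formula gives, with errors measured in $L^p$,
\[
\big(V(z_{k+1})-V(z_k)\big)\eta_{k+1}=V^2(z_k)(\Delta_k\otimes\eta_{k+1})+O(\delta h).
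\]
Since $\|T_k-h\vartheta\|_{2p}\lesssim\delta h^{1/2}$, it follows that
\[
e_{k+1}-e_k=\big(V(z_k)-V(y_k)\big)M_k+h\big(V_*(z_k)-V_*(y_k)\big)+V^2(z_{k-1})(T_k-h\vartheta)+O(\delta h).
\]

By (E2), at a cost $O(\delta h)$ we may centre the first term conditionally on $\mcG_k$, and the third conditionally on $\mcG_{k-1}$. The sums of the third term over even $k$ and over odd $k$ are then martingales, whose maxima are $\lesssim N^{1/2}\delta h^{1/2}\lesssim\delta$ in $L^p$. The second term is $\lesssim h(\|e_k\|_p+h^{1/2})$ in $L^p$. For the first, we use
\[
|V(z_k)-V(y_k)|\lesssim(1\wedge|e_{k-1}|)+|z_k-x_{k-1}|+|y_k-y_{k-1}|.
\]
By (E3), the first term is thus $\lesssim h^{1/2}\|e_{k-1}\|_p+h$ in $L^p$. The inequalities of Burkholder and Minkowski now give
\[
\Big\|\max_{l\leq k}|e_l|\Big\|_p^2\lesssim\delta^2+h\sum_{l<k}\|e_l\|_p^2,
\]
and the discrete Gronwall lemma concludes.
\end{proof}

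\begin{proposition}\label{prop.first}
Let $M_k:=\eps(\widetilde S_{(k+1)m}-\widetilde S_{km})$, and let $\Pi_\Gamma$ be the orthogonal projection onto the range of $\Gamma$. The sequence $(z^\eps_{kh})$ is at distance $\lesssim\delta$, for $\mcW_p$, from the Euler scheme driven by $(\Pi_\Gamma M_k)$.
\end{proposition}

\begin{proof}
Suppose first that $\Gamma$ is invertible. Let $X_t:=\eps S_{t/\eps^2}$, and let $\Delta_k$ and $\bbD_k$ be the increment and the second iterated integral of $X$ on $[kh,(k+1)h]$. We apply Lemma \ref{lem.euler} with $\mcG_k=\mcF_{km}$, $\eta_k=-\eps\chi(w_{km})$ and $\vartheta=\beta$.

Let $\ell$ be the length of $X$ on this interval and $\omega$ its oscillation. By Lemma \ref{lem.moments}, $\|\ell\|_r\lesssim\delta$ and $\|\omega\|_r\lesssim h^{1/2}$ for all $r$. We have $|\bbD_k|\lesssim\ell\omega$. The third iterated integral is
\[
\int_{kh}^{(k+1)h}(X_s-X_{kh})\otimes\dot X_s\otimes(X_{(k+1)h}-X_s)\,\dif s,
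\]
so it is $\lesssim\ell\omega^2$. Expanding the solution of \eqref{eq.ode} to third order, we get
\[
|R_k|\lesssim\ell\omega^2+h(h+\ell)(1+\ell)+(h+\ell)^4.
\]
As $\delta^3/h=\eps m^2\lesssim1$, this is $\lesssim\delta h$ in every $L^r$. The bound $\|\max_k|\eta_k|\|_p\lesssim\eps\log N\lesssim\delta$ follows from $|\chi|\lesssim1+\log W$ and $\sup_k\bbE W(w_k)<\infty$. The rest of (E1) is in Lemma \ref{lem.moments}. Finally $\bbE[M_k|\mcG_k]=0$, $\bbE_\mu|M_0|^p\lesssim h^{p/2}$, and $\bbE_\mu T_0=h\beta$ by \eqref{eq.beta}. So (E2) and (E3) follow from \eqref{eq.decor}.

In general, $(\Id-\Pi_\Gamma)\widetilde S$ vanishes $\bbP_\mu$-almost surely, since $\Gamma=\bbE_\mu[\widetilde S_1\otimes\widetilde S_1]$. By (H1), for $k\geq1$ the vector $(\Id-\Pi_\Gamma)M_k$ vanishes outside an event of negligible probability, so it is negligible in $L^{4p}$. Subtract it from $\Delta_k$ and $M_k$, for all $k\geq0$, and put its contribution into $R_k$. Conditions (E1)--(E3) are preserved.
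\end{proof}

If $\Gamma=0$, this Euler scheme is deterministic and within $O(h)$ of $(z_{kh})$, so we can go directly to the last paragraph of Section \ref{sub.limit}. Otherwise, we identify the range of $\Gamma$ with a Euclidean space, and replace $v$ by $\Gamma^{-1/2}\Pi_\Gamma v$ and $V$ by $V\Gamma^{1/2}$, \emph{keeping $V_*$ unchanged}. This preserves (H1)--(H3), with a smaller $\kappa$, and it changes neither the Euler scheme nor the law of \eqref{eq.ito}. From now on we thus assume that $\Gamma=\Id$.

\begin{proposition}\label{prop.second}
The Euler scheme driven by $(M_k)$ is at distance $\lesssim\delta$, for $\mcW_p$, from the Euler scheme driven by $\eps$ times a sequence of independent vectors with density $q_m$.
\end{proposition}

\begin{proof}
Take $Y$ and $Y'$ from Proposition \ref{prop.memory}. Set $\Delta_k:=\eps(Y_{k+1}-Y_k)$ and $h\vartheta:=\bbE[\Delta_1\otimes\Delta_2]$, so that $|\vartheta|\lesssim1$. Let $\Phi(Y)$ be the solution of
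\[
z_{k+1}=z_k+V(z_k)\Delta_k+h(V_*-V^2\vartheta)(z_k).
\]
Define $\Delta'_k$ and $\Phi(Y')$ in the same way, with the same matrix $\vartheta$. By Proposition \ref{prop.memory}, $\mcW_p(\Phi(Y),\Phi(Y'))\lesssim\eps$. We apply Lemma \ref{lem.euler} to each of these two sequences, with $\bbD_k=0$ and $R_k=0$.

For $Y$, let $\mcG_k$ be generated by $\mcF_{km}$ and $g_0,\dots,g_k$. We have $\Delta_k=M_k+\eta_{k+1}-\eta_k$ with $\eta_k:=h^{1/2}g_k-\eps\chi(w_{km})$. For $Y'$, let $\mcG_k$ be generated by the $\xi_l^\pm$ and $g_l$ with $l\leq k$. We have $\Delta'_k=M'_k+\eta'_{k+1}-\eta'_k$ with
\[
M'_k:=\eps\xi_{k+1},\qquad\eta'_k:=h^{1/2}g_k-\eps\xi_k^+.
\]
The new variables $g_k$ and $\xi_k^\pm/\sqrt m$ are uniformly sub-Gaussian, and $h\log N\lesssim\delta^2$. So (E1) and (E3) hold in both cases, and $\bbE[M'_k|\mcG_k]$ is negligible.

It remains to check the condition on $T_k$. In both cases, $\bbE[T_k|\mcG_{k-1}]-\bbE T_1$ is negligible for $k\geq1$: use \eqref{eq.decor} for $Y$, and independence for $Y'$. Moreover, $\bbE[M_2+\eta_3|\mcG_2]$ is negligible, and so is its primed analogue. Up to negligible errors, $\bbE T_1=-\bbE[\Delta_1\otimes\eta_2]$ therefore equals $\bbE[\Delta_1\otimes\Delta_2]$ in the first case, and $\bbE[\Delta'_1\otimes\Delta'_2]$ in the second. The former is $h\vartheta$. The latter differs from it by a negligible amount, by Proposition \ref{prop.memory} and the bounds on fourth moments. This proves (E2).

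Hence the Euler schemes driven by $(M_k)$ and $(\eps\xi_{k+1})$ are at distance $\lesssim\delta$. We conclude with the second estimate in \eqref{eq.tv}.
\end{proof}

\subsection{Dyadic coupling}

For $0\leq j\leq J$, the intervals of \emph{level} $j$ are the intervals $[k2^jh,(k+1)2^jh]$ contained in $[0,Nh]$. Set $m_j:=2^jm$. We attach to the intervals $I$ of level $j$ independent vectors $\xi_I$ with density $q_{m_j}$, going from fine to coarse. At level $0$ they are simply sampled. If $I$ has level $j\geq1$, with left half $I'$ and right half $I''$, set
\[
s_I:=\xi_{I'}+\xi_{I''},\qquad U_I:=\tfrac12(\xi_{I'}-\xi_{I''}).
\]
We then draw two more variables, each with fresh randomness.
\begin{itemize}
\item Given $(s_I,U_I)$, draw $G_I\sim\mathcal N(0,\frac14m_j\Id)$ according to Corollary \ref{cor.coupling}(b).
\item Given $s_I$, draw $\xi_I$ according to a maximal coupling of $q_{m_{j-1}}*q_{m_{j-1}}$ and $q_{m_j}$.
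\end{itemize}
Thus $G_I$ is independent of $(s_I,\xi_I)$. Let $\Omega_0$ be the event that $\xi_I=s_I$ for all $I$ of positive level. By \eqref{eq.tv}, $\bbP(\Omega_0^c)\lesssim Ne^{-cm}$.

\begin{lemma}\label{lem.branch}
With the maximum taken over all chains $I_0\subset I_1\subset\dots\subset I_J$, where $I_j$ has level $j$, we have
\[
\Big\|\Ind_{\Omega_0}\max\sum_{j=1}^J|U_{I_j}-G_{I_j}|\Big\|_p\lesssim J.
\]
\end{lemma}

\begin{proof}
Fix a chain. The variables attached to $I_{j+1},\dots,I_J$ are functions of $s_{I_j}$ and of randomness independent of $(s_{I_j},U_{I_j},G_{I_j})$. We can thus apply Corollary \ref{cor.coupling}(b) for $j=1,2,\dots,J$ in turn, and get
\[
\bbE\exp\sum_{j=1}^J\Big(c_0|U_{I_j}-G_{I_j}|-C\frac{|s_{I_j}|^2}{m_j}\Big)\leq C^J.
\]
Let $I_i^*$ be the other half of $I_{i+1}$. On $\Omega_0$ we have $s_{I_j}=\xi_{I_0}+\sum_{i<j}\xi_{I_i^*}$. By Cauchy--Schwarz with the summable weights $2^{(i-j)/2}$, on this event
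\[
\sum_{j=1}^J\frac{|s_{I_j}|^2}{m_j}\lesssim\Xi:=\frac{|\xi_{I_0}|^2}{m}+\sum_{i<J}\frac{|\xi_{I_i^*}|^2}{m_i}.
\]
The terms of $\Xi$ are independent, so $\bbE e^{\Xi/8}\leq C^J$ by Lemma \ref{lem.saddle}(c). By H\"older's inequality, $\bbE[\Ind_{\Omega_0}\exp(c\sum_j|U_{I_j}-G_{I_j}|)]\leq C^J$ for a small $c>0$. A union bound over the $2^J$ chains gives the result.
\end{proof}

Let $\phi_I$ be the tent function on $I$, equal to $1$ at the midpoint and to $0$ at the ends and outside $I$. Let $b^{(0)}$ be a concatenation of standard Brownian bridges on the intervals of level $0$, independent of each other and of everything else. Define
\[
b^{(j)}:=b^{(j-1)}+\eps\sum_{I\text{ of level }j}G_I\,\phi_I.
\]
By induction, and by L\'evy's midpoint construction, $b^{(j)}$ is a concatenation of independent standard bridges on the intervals of level $j$, and it is independent of the $\xi_I$ of that level.

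Let $Z^{(j)}$ be the sum of $b^{(j)}$ and of the polygonal path from $0$ with increments $\eps\xi_I$ on the intervals of level $j$. For $j\geq1$, define $\widetilde Z^{(j)}$ in the same way, with $s_I$ in place of $\xi_I$. Then $\widetilde Z^{(j)}=Z^{(j)}$ on $\Omega_0$, and
\begin{equation}\label{eq.onescale}
Z^{(j-1)}-\widetilde Z^{(j)}=\eps\sum_{I\text{ of level }j}(U_I-G_I)\,\phi_I.
\end{equation}
Finally, let $\xi_*$ be the vector attached to $[0,Nh]$. Draw $G_*$ from $\xi_*$ by Corollary \ref{cor.coupling}(a), with fresh randomness. Then $B_t:=b^{(J)}_t+\eps G_*t/(Nh)$ is a standard Brownian motion on $[0,Nh]$.

\subsection{The effect of one scale}

The paths $Z^{(j)}$ and $\widetilde Z^{(j)}$ are semimartingales, as we recall below. So we can solve
\begin{equation}\label{eq.driven}
\dif z_t=V(z_t)\,\dif Z_t+V_*(z_t)\,\dif t
\end{equation}
with each of them as the driver $Z$. We call the solutions $z^{(j)}$ and $\widetilde z^{(j)}$. Such a solution is the limit in probability of its Euler approximations along deterministic partitions \cite[Chapter V]{Pro}. It therefore does not depend on the filtration used, and $\widetilde z^{(j)}=z^{(j)}$ almost surely on $\Omega_0$.

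We first study a single interval $[0,H]$, where $\eps^2\leq H\leq2$. Let $\phi$ be its tent function, and let $b$ be a standard bridge on $[0,H]$, or a concatenation of two independent ones on its halves. Let $(a,u,e)$ be random vectors, independent of $b$, such that $\|a\|_r+\|u\|_r\leq C\sqrt{rH}$ and $\|e\|_r\lesssim_r\eps$ for all $r\geq1$. Set
\[
Z_t:=\frac tH\,a+\phi(t)\,u+b_t,\qquad Z':=Z+\phi\,e.
\]
We work in the filtration generated by $b$, with $(a,u,e)$ known at time $0$. In it, $\dif b_t=\dif\widehat B_t-b_t\,\dif t/(t_+-t)$, where $\widehat B$ is a Brownian motion and $t_+$ is the end of the current bridge. Since $\|b_t\|_r\leq C\sqrt{r(t_+-t)}$, we get $Z=\widehat B+A$, where the total variation $|A|_t$ of $A$ on $[0,t]$ satisfies
\begin{equation}\label{eq.variation}
\big\||A|_H\big\|_r\leq C\sqrt{rH},\qquad r\geq1.
\end{equation}

Write $\mcO(x)$ for a process whose supremum on $[0,H]$ is $\lesssim_rx$ in every $L^r$. By the inequalities of Burkholder and H\"older, the integral of an adapted $\mcO(x)$ against $Z$ or $Z'$ is $\mcO(H^{1/2}x)$. With It\^o's formula, this gives for the solution of \eqref{eq.driven}
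\begin{equation}\label{eq.taylor}
\begin{split}
z_t&=z_0+V(z_0)Z_t+\mcO(H)\\
&=z_0+V(z_0)Z_t+V^2(z_0)\int_0^tZ\otimes\dif Z+tV_*(z_0)+\mcO(H^{3/2}),
\end{split}
\end{equation}
and likewise for $Z'$.

\begin{lemma}\label{lem.block}
Let $z$ and $z'$ solve \eqref{eq.driven}, with drivers $Z$ and $Z'$ and arbitrary deterministic starting points. Set $D:=z'-z$ and $x:=|D_0|+\eps$.
\begin{enumerate}
\item[(a)] $D=\mcO(x)$. This also holds if $Z'_t=Z_t+te/H$.
\item[(b)] $D_t=D_0+\phi(t)V(z'_0)e+\mcO(H^{1/2}x)$.
\item[(c)] If $|\bbE a|\lesssim H$ and $\bbE[e\otimes a]=0$, then $|\bbE[D_H-D_0]|\lesssim Hx$.
\end{enumerate}
\end{lemma}

\begin{proof}
With the bounded matrices $N_j(t):=\int_0^1DV_j(z_t+\lambda D_t)\,\dif\lambda$, and $N_*$ defined likewise from $V_*$, we have
\begin{equation}\label{eq.D}
D_t-D_0=\int_0^tN_jD\,\dif Z^j+\int_0^tN_*D\,\dif s+\int_0^tV(z')e\,\dif\phi.
\end{equation}
For $C$ large enough, $\widetilde D_t:=e^{-C|A|_t}D_t$ satisfies
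\[
\dif|\widetilde D|^2\lesssim|\widetilde D|^2\,\dif t+\big(|\widetilde D|^2+|e|^2\big)\,|\dif\phi|
\]
up to the martingale term $2\widetilde D\cdot N_j\widetilde D\,\dif\widehat B^j$. The measure $\dif t+|\dif\phi|$ is deterministic, with mass at most $4$. The inequalities of Burkholder and Gronwall give $\widetilde D=\mcO(x)$. By \eqref{eq.variation}, $e^{C|A|_H}$ is bounded in every $L^r$, and (a) follows. The same proof works with $t/H$ in place of $\phi$.

Item (b) follows by inserting (a) and $V(z')=V(z'_0)+\mcO(H^{1/2})$ into \eqref{eq.D}.

For (c), we go back to \eqref{eq.D} with $t=H$. The second integral is $\mcO(Hx)$. In the first we use (b) and $N_j=N_j(0)+\mcO(H^{1/2})$. In the third we use \eqref{eq.taylor} and $\phi(H)=0$. We obtain
\begin{align*}
D_H-D_0={}&N_j(0)D_0\,a^j+N_j(0)V_i(z'_0)\,e^i\int_0^H\phi\,\dif Z^j\\
&+DV_i(z'_0)V_j(z'_0)\,e^i\int_0^HZ'^j\,\dif\phi+\mcO(Hx).
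\end{align*}
The first term has mean $\lesssim H|D_0|$. Since $\int_0^H\phi\,\dif\phi=0$, we have
\[
-\int_0^HZ'\,\dif\phi=\int_0^H\phi\,\dif Z=\frac a2-\int_0^Hb\,\dif\phi.
\]
Now $\bbE[e\otimes a]=0$, and $b$ is centred and independent of $e$. So the second and third terms are centred.
\end{proof}

\begin{proposition}\label{prop.scale}
For $1\leq j\leq J$, there is a random variable $\rho_j$ with $\|\rho_j\|_p\lesssim\eps$, uniformly in $j$, such that for every interval $I$ of level $j$,
\[
\sup_{t\in I}\big|z^{(j-1)}_t-\widetilde z^{(j)}_t\big|\leq C\eps\,|U_I-G_I|+\rho_j.
\]
\end{proposition}

\begin{proof}
By \eqref{eq.onescale}, on each such interval we are in the setting of Lemma \ref{lem.block}, with
\[
H=2^jh,\qquad a=\eps s_I,\qquad u=\eps G_I,\qquad e=\eps(U_I-G_I),\qquad b=b^{(j-1)}.
\]
These data are independent from one interval to another. The mean of $s_I$ is negligible, so $|\bbE a|\lesssim H$. We have $\bbE[U_I\otimes s_I]=0$ because $\xi_{I'}$ and $\xi_{I''}$ are exchangeable. We have $\bbE[G_I\otimes s_I]=0$ because $G_I$ is centred and independent of $s_I$. Thus $\bbE[e\otimes a]=0$.

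Let $D_k$ be the difference of the two solutions at time $kH$. Given the data of the first $k$ intervals, $D_{k+1}-D_k$ has $L^p$ norm $\lesssim H^{1/2}(|D_k|+\eps)$ and mean $\lesssim H(|D_k|+\eps)$, by (b) and (c). Burkholder's inequality gives
\[
\Big\|\max_{l\leq k}|D_l|\Big\|_p^2\lesssim H\sum_{l<k}\big(\|D_l\|_p^2+\eps^2\big),
\]
so $\|\max_k|D_k|\|_p\lesssim\eps$ by Gronwall's lemma. Inside each interval we use (b) again. The error terms are $\lesssim H^{1/2}\eps$ in $L^p$, and there are at most $2/H$ of them. Their maximum is therefore $\lesssim H^{1/2-1/p}\eps\lesssim\eps$ in $L^p$.
\end{proof}

\subsection{Brownian limit}\label{sub.limit}

We can now prove Theorem \ref{thm.main}. Let $z$ solve \eqref{eq.ito}, driven by the Brownian motion $B$ constructed above. The last case of Lemma \ref{lem.block}(a), with $H=Nh$, $a=\eps G_*$, $u=0$ and $e=\eps(\xi_*-G_*)$, gives $\|\sup|z^{(J)}-z|\|_p\lesssim\eps$. Sum the estimates of Proposition \ref{prop.scale} over $j$ on $\Omega_0$, and use Lemma \ref{lem.branch}. As $\Omega_0^c$ contributes $O(\eps)$, we get
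\begin{equation}\label{eq.dyadic}
\Big\|\max_{k\leq N}|z^{(0)}_{kh}-z_{kh}|\Big\|_p\lesssim\eps J\lesssim\delta.
\end{equation}

Next, we apply Lemma \ref{lem.euler} to $(z^{(0)}_{kh})$. For $I=[kh,(k+1)h]$, take $\Delta_k=M_k=\eps\xi_I$ and $\eta_k=0$, and let $\bbD_k$ be the second It\^o iterated integral of $Z^{(0)}$ on $I$. Take $\vartheta=0$. By \eqref{eq.taylor}, $\bbD_k=\mcO(h)$ and $R_k=\mcO(h^{3/2})$. The symmetric part of $\bbD_k$ is $\frac12(\eps^2\xi_I\otimes\xi_I-h\,\Id)$, whose mean is negligible. The antisymmetric part is the area of the bridge plus a term linear in the bridge, so it is centred. The intervals carry independent data, and (E1)--(E3) hold.

Thus $(z^{(0)}_{kh})$ is within $O(\delta)$ of the Euler scheme of Proposition \ref{prop.second}. Combining this with \eqref{eq.dyadic} and Propositions \ref{prop.first} and \ref{prop.second}, we find that the sequences $(z^\eps_{kh})$ and $(z_{kh})$ are at distance $\lesssim\delta$ for $\mcW_p$.

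By the gluing lemma \cite[Chapter 1]{Vil}, this distance is realised by a coupling of the driving paths $S$ and $B$. It remains to bound the oscillations between grid points. That of $z^\eps$ on the $k$-th interval is $\lesssim h+\eps(L_{(k+1)m}-L_{km})$. By the exponential bound in Lemma \ref{lem.moments}(a), the maximum over $k$ is $\lesssim\eps(m+\log N)\lesssim\delta$ in $L^p$. The process $z$ has bounded coefficients, so the exponential martingale inequality bounds its maximal oscillation by $C\sqrt{h\log N}\lesssim\delta$ in $L^p$. Hence $\mcW_p(z^\eps,z)\lesssim\delta$, and Theorem \ref{thm.main} is proved.\qed

\subsection{From Euclidean space to Riemannian manifolds}

We prove items (i) and (ii) of Theorem \ref{thm.manifold}. For $\mcM=\bbR^d$, apply Theorem \ref{thm.main} to constant vector fields. Otherwise, let $\mathcal K\subset\mcM$ be compact, with $\mathcal K=\mcM$ in the closed case. The set $\widehat{\mathcal K}$ of frames above $\mathcal K$ is compact too.

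Embed $O\mcM$ properly in some $\bbR^n$. Choose compactly supported smooth vector fields on $\bbR^n$ that are tangent to $O\mcM$ and agree with the horizontal fields near $\widehat{\mathcal K}$ in $O\mcM$. Until they leave $\widehat{\mathcal K}$, the corresponding solutions of \eqref{eq.ode} and \eqref{eq.sde} coincide with the solutions on $O\mcM$ driven by the same paths. The projection from $\widehat{\mathcal K}$ to $\mcM$ is Lipschitz for the Euclidean distance of $\bbR^n$. So both statements follow from Theorem \ref{thm.main}.\qed

\begin{remark}\label{rem.complete}
Suppose that $\mcM$ is complete and that $q$ does not explode. For each $\alpha>0$, there are then a constant $C$ and couplings such that $\sup_{t\leq1}\dist(q^\eps_t,q_t)\leq C\eps\log(1/\eps)$ with probability at least $1-\alpha$, for all small $\eps$. To see this, choose a ball in which $q$ stays up to time $1$ with probability at least $1-\alpha/2$. Then apply \textup{(ii)} to the closed ball whose radius is larger by $1$, and use Markov's inequality.
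\end{remark}

\section{Optimality and examples}\label{sec.further}

\subsection{The lower bound}

We prove item (iii) of Theorem \ref{thm.manifold}. The point is that a path of bounded speed cannot follow the fastest oscillations of a diffusion.

Let $F:\mcM\to\bbR^d$ be smooth, compactly supported, and equal to a chart near $q_0$. Let $T>0$ be the minimum of $1$ and of the exit time of $q$ from a small ball around $q_0$. View the frame $z_s$ as an isometry from $\bbR^d$ to $T_{q_s}\mcM$. The first order expansion of the solution of \eqref{eq.sde} (see \cite[Chapters 8 and 9]{FH}) gives, almost surely and uniformly in $s,t\leq T$,
\[
F(q_t)-F(q_s)=\dif F\big(z_s(B_t-B_s)\big)+O(|t-s|^{2/3}).
\]
Fix $t_0>0$. Since $\Gamma\neq0$, the largest of the independent increments $|B_{(k+1)h}-B_{kh}|$, for $(k+1)h\leq t_0$, exceeds $\sqrt{\|\Gamma\|\,h\log(1/h)}$ with probability tending to $1$ as $h\to0$. The map $F$ is Lipschitz, and $\dif F$ is uniformly invertible on the ball. Letting $t_0\to0$, we find a constant $c_1>0$ such that
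\[
\bbP\Big(\sup_{s+h\leq T}\dist(q_s,q_{s+h})\geq c_1\sqrt{h\log(1/h)}\Big)\longrightarrow1\qquad\text{as }h\to0.
\]
This event involves $q$ alone. On the other hand, $\dist(q^\eps_s,q^\eps_{s+h})\leq\|v\|_\infty h/\eps$. Take $h=\lambda\eps^2\log(1/\eps)$. For small $\eps$, on the above event and under any coupling, the triangle inequality gives
\[
2\sup_{t\leq T}\dist(q^\eps_t,q_t)\geq\big(c_1\sqrt\lambda-\|v\|_\infty\lambda\big)\,\eps\log(1/\eps).
\]
The bracket is positive if $\lambda$ is small enough.\qed

\subsection{Examples}

\subsubsection{Anisotropic kinetic Brownian motion}
Let $v$ solve \eqref{eq.sphere}, and take $w_k=v_k$. An elliptic diffusion on a compact connected manifold converges to equilibrium exponentially fast in total variation, uniformly in its starting point. So (H1) and (H2) hold with $W=1$. The stationary process is invariant under the coordinate reflections \cite[Proposition 1.1]{Per}. This gives (H3), and shows that $\beta=\frac12\diag(\gamma_1,\dots,\gamma_d)$. The bracket term in \eqref{eq.sde} vanishes, so $q$ is the anisotropic Brownian motion of \cite{Per}.

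If $\Gamma$ were zero, then $\widetilde S$ would vanish under $\bbP_\mu$, and $|S_k|\leq2\|\chi\|_\infty$ would hold almost surely for all $k$. This is impossible, since $v$ stays in $\{v^1>1/2\}$ during $[0,k]$ with positive probability. Theorem \ref{thm.kinetic} now follows from Theorem \ref{thm.manifold} with $\eps=\sigma^{-2}$.

\subsubsection{Spinning motion}
Let $v_t=e^{\I(\theta_0+t+\mathsf B_t)}\in\mathbb C\simeq\bbR^2$, where $\mathsf B$ is a standard real Brownian motion. This velocity is used in \cite{Per} to show that the limit rough path need not be Brownian without reflection symmetry. Conditions (H1)--(H3) hold with $W=1$, and $\beta^{11}=\beta^{22}=\frac15$, $\beta^{12}=-\beta^{21}=\frac25$. On a closed surface, the rate is exactly $\eps\log(1/\eps)$. The limit is the projection of the horizontal diffusion with covariance $\frac25\Id$ and drift $\frac25[V_1,V_2]$.

\subsubsection{Random flights, random walks and Markov chains}
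The random flight, whose velocity is resampled uniformly on the sphere at rate $1$, satisfies (H1)--(H3) with $W=1$. So does $v_t=\zeta_{\lfloor t\rfloor}$, where the $\zeta_k$ are independent and identically distributed, centred, and have an exponential moment: take $E$ to be a point. The conditions also hold for $v_t=f(w_{\lfloor t\rfloor},w_{\lfloor t\rfloor+1})$, with $f$ bounded and centred and $w$ any chain satisfying (H1). Lattice laws are allowed throughout. In particular, on a closed manifold, the rate in Donsker's theorem for developed random walks with bounded steps and $\Gamma\neq0$ is exactly $n^{-1/2}\log n$, where $n=\eps^{-2}$.

\subsubsection{Langevin process}
Let $\dif v_t=-v_t\,\dif t+\dif\mathsf B_t$, where $\mathsf B$ has a non-degenerate covariance and $v_0$ is deterministic. Take $w_k=v_k$ and $W(x)=e^{|x|}$. Then $PW\lesssim W^{1/e}$, and compact sets are small, so (H1) holds by \cite[Chapter 16]{MT}. Condition (H2) holds with $\kappa=1/2$, since $\frac12+\frac1e<1$, and (H3) is clear. The upper bounds therefore apply.

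In flat space, $S_t=\mathsf B_t+v_0-v_t$, and the obvious coupling has an error of order $\eps\sqrt{\log(1/\eps)}$. So the boundedness of $v$ cannot be dropped from Theorem \ref{thm.manifold}(iii).

\begin{thebibliography}{KMT}

\bibitem[ABT]{ABT} J.~Angst, I.~Bailleul and C.~Tardif, Kinetic Brownian motion on Riemannian manifolds, \emph{Electron. J. Probab.} 20 (2015).

\bibitem[AM]{AM} M.~Antoniou and I.~Melbourne, Rate of convergence in the weak invariance principle for deterministic systems, arXiv:1806.01204.

\bibitem[BS]{BS} E.~Bashtova and A.~Shashkin, Strong Gaussian approximation for cumulative processes, arXiv:2006.09583.

\bibitem[Dav]{Dav} A.~M.~Davie, KMT theory applied to approximations of SDE, in \emph{Stochastic Analysis and Applications 2014}, Springer, 2014.

\bibitem[DOP]{DOP} J.-D.~Deuschel, T.~Orenshtein and N.~Perkowski, Additive functionals as rough paths, \emph{Ann. Probab.} 49 (2021).

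\bibitem[FV]{FV} N.~Fleming-V\'azquez, Rates of convergence in the multivariate weak invariance principle for nonuniformly hyperbolic maps, arXiv:2503.16358.

\bibitem[FVW]{FVW} N.~Fleming-V\'azquez and Z.~Wang, Rates in the weak invariance principle for slowly mixing sequential dynamical systems, arXiv:2611.12263.

\bibitem[FL]{FL} G.~Flint and T.~Lyons, Pathwise approximation of SDEs by coupling piecewise abelian rough paths, arXiv:1505.01298.

\bibitem[FH]{FH} P.~Friz and M.~Hairer, \emph{A Course on Rough Paths}, Springer, 2014.

\bibitem[FK]{FK} P.~Friz and Yu.~Kifer, Almost sure diffusion approximation in averaging via rough paths theory, arXiv:2111.05390.

\bibitem[HH]{HH} H.~Hennion and L.~Herv\'e, \emph{Limit Theorems for Markov Chains and Stochastic Properties of Dynamical Systems by Quasi-Compactness}, Lecture Notes in Math. 1766, Springer, 2001.

\bibitem[KM]{KM} D.~Kelly and I.~Melbourne, Smooth approximation of stochastic differential equations, \emph{Ann. Probab.} 44 (2016).

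\bibitem[KMP]{KMP} K.~Khudiakova, J.~Maas and F.~Pedrotti, $L^\infty$-optimal transport of anisotropic log-concave measures and exponential convergence in Fisher's infinitesimal model, preprint, 2024.

\bibitem[KMT]{KMT} J.~Koml\'os, P.~Major and G.~Tusn\'ady, An approximation of partial sums of independent RV's and the sample DF, I and II, \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975) and 34 (1976).

\bibitem[Li]{Li} X.-M.~Li, Limits of random differential equations on manifolds, arXiv:1501.04793.

\bibitem[LW]{LW} Z.~Liu and Z.~Wang, Wasserstein convergence rates in the invariance principle for deterministic dynamical systems, \emph{Ergodic Theory Dynam. Systems} 44 (2024).

\bibitem[MR]{MR} F.~Merlev\`ede and E.~Rio, Strong approximation for additive functionals of geometrically ergodic Markov chains, \emph{Electron. J. Probab.} 20 (2015).

\bibitem[MT]{MT} S.~Meyn and R.~Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd ed., Cambridge University Press, 2009.

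\bibitem[Per]{Per} P.~Perruchaud, Homogenisation for anisotropic kinetic random motions, arXiv:1811.08415.

\bibitem[Pro]{Pro} P.~Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed., Springer, 2004.

\bibitem[RT]{RT} Q.~Ren and Z.~Tao, Spectral asymptotics for kinetic Brownian motion on Riemannian manifolds, arXiv:2212.05394.

\bibitem[Vil]{Vil} C.~Villani, \emph{Optimal Transport, Old and New}, Springer, 2009.

\bibitem[Zai]{Zai} A.~Yu.~Zaitsev, Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments, \emph{ESAIM Probab. Statist.} 2 (1998).

\end{thebibliography}

\end{document}
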